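# Two sequences and a matrix, revisited: rectangular matrices, minimal resolutions and Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kustin proved that, for a generic square matrix $X$ and generic vectors $u,v$, the ideal $I_1(uX)+I_1(Xv)+I_1(vu-\operatorname{Adj}X)$ is perfect and Gorenstein, and he found its minimal free resolution. We extend this theorem to rectangular matrices of every size, determining the terms of the minimal resolution in characteristic zero. For Kustin's original ideals with $n\ge4$, over any field, we compute the Poincaré series of the residue field, show that all finitely generated modules have rational Poincaré series, and show that the minimal resolution has no DG algebra structure.

## 1. Introduction

### Previous results

Let $u_{1\times n}$, $X_{n\times n}$, $v_{n\times1}$ be generic matrices, and put
$$H(n)=I_1(uX)+I_1(Xv)+I_1(vu-\operatorname{Adj}X).$$
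Kustin [K1] constructed the minimal free resolution of $H(n)$. He deduced Vasconcelos' conjecture that $H(n)$ is perfect and Gorenstein of grade $2n$. Among his closing questions are the following.

1. Are there analogous ideals when $X$ is not square?
2. Is the Poincaré series of the residue field of the quotient ring rational?
3. Is the minimal resolution a DG algebra?

The closest results I know are these.

- Kustin's memoir [K2] constructs complexes from two vectors and a rectangular matrix. The ideals below are different, since for non-square $X$ at least one of the two vectors becomes a matrix.
- Kustin and Weyman [KW] found, in characteristic zero, the minimal resolution of the universal ring for complexes with *two* maps and Euler characteristic zero.
- Minimal resolutions of quiver orbit closures are known for two composable maps [L] and for "1-step" representations of Dynkin quivers [LW].
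- $H(2)$ is a complete intersection, and $H(3)$ is the ideal of $4\times4$ Pfaffians of a generic $6\times6$ alternating matrix. The latter defines a Koszul algebra, so Question 2 has a positive answer for $n=3$. Srinivasan [Sr] answered Question 3 negatively for $n=3$. Poincaré series of determinantal and Pfaffian rings were recently computed in characteristic zero [SVW]. These results do not cover $H(n)$ for $n\ge4$.

### The ideals

Fix $a,b,r\ge1$ and put
$$m=r+a,\qquad n=r+b,\qquad c=ab+ar+br+1 .$$
Let $U_{a\times m}$, $X_{m\times n}$, $V_{n\times b}$ be generic matrices over a noetherian ring $R_0$, and let $R=R_0[U,X,V]$.

For $r$-subsets $I$ of the rows and $J$ of the columns of $X$, let $X_{IJ}$ be the corresponding minor. Let $u_I$ be $(-1)^{\sum I}$ times the determinant of $U$ with the columns $I$ deleted. Let $v_J$ be $(-1)^{\sum J}$ times the determinant of $V$ with the rows $J$ deleted. Define
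$$\mathcal H=I_1(UX)+I_1(XV)+(X_{IJ}-\tau\,u_Iv_J)_{I,J}\subset R[\tau],$$
and let $H=H(a,r,b)\subset R$ be its specialization at $\tau=1$. Then $H(1,n-1,1)=H(n)$.

**Theorem A.** *Over any noetherian ring $R_0$, the ideals $\mathcal H$ and $H$ are perfect and Gorenstein of grade $c$.*

Theorem A is close to known results on universal complexes [B, PW, T], and we include a short proof. The new results are Theorems B, C and D.

### The resolutions

Let $R_0=k$ be a field of characteristic zero. Take vector spaces $A,E,F,B$ of dimensions $a,m,n,b$, and write
$$R=\operatorname{Sym}\big((A\otimes E^*)\oplus(E\otimes F)\oplus(B\otimes F^*)\big).$$
The three summands are spanned by the entries of $U$, $X$, $V$. The group $\Gamma=GL(A)\times GL(E)\times GL(F)\times GL(B)$ preserves $\mathcal H$ if it acts on $\tau$ by the character
$$\chi=(\det A)^{-1}\otimes\det E\otimes\det F\otimes(\det B)^{-1}.$$
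The ideal $H$ is preserved by $\Gamma_0=\ker\chi$. It is homogeneous for $\deg U=\deg V=r$, $\deg X=a+b$.

We write $S_\lambda$ for Schur functors, $\lambda'$ for conjugate partitions, and $[i,j]$ for intervals of integers. For finite sets of integers $P=\{p_1>\dots>p_t\}$ and $P'$, put
$$\lambda(P)=(p_1-t+1,\ p_2-t+2,\ \dots,\ p_t),\qquad \operatorname{inv}(P,P')=\#\{(p,p')\in P\times P':p<p'\}.$$

Let $s=r-1$ and $N=a+b+r+1$. A *datum* consists of partitions $\alpha\subseteq(s^a)$, $\beta\subseteq(s^b)$ and a decomposition
$$[0,N-1]=G\sqcup L\sqcup M,\qquad |G|=s,\quad |L|=b+1,\quad |M|=a+1 .$$
It determines, and is determined by, the irreducible representation
$$\theta=S_\alpha A\otimes S_{\lambda(L)'}E\otimes S_{\lambda(G\cup L)}F\otimes S_\beta B. \tag{1}$$
Its *multiplicity* is the Littlewood–Richardson number
$$\mu=\dim\operatorname{Hom}_{GL_s}\!\big(S_\gamma(k^s),\ S_{\alpha'}(k^s)\otimes S_{\beta'}(k^s)^*\big),\qquad \gamma=\lambda(G)-((n-s)^s). \tag{2}$$
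Let $T_i$ be the sum of the $\theta^{\oplus\mu}$ over all data with $|\alpha|+|\beta|+\operatorname{inv}(M,L)=i$, and let $T=\bigoplus T_i$. The representation $\theta$ has degrees $|\alpha|$, $|\alpha|+|\lambda(L)|$, $|\beta|$ in $U$, $X$, $V$.

**Theorem B.** *In characteristic zero, the minimal free resolution of $R[\tau]/\mathcal H$ has terms $T_i\otimes R[\tau]$. Setting $\tau=1$ gives a free resolution of $R/H$ of the optimal length $c$.*

The specialized resolution need not be minimal. We determine all the cancellation when $a=1$. In this case $U$ is a vector, $X$ is an arbitrary $m\times n$ matrix with $2\le m\le n$, $b=n-m+1$, and $c=m(n-m+2)$. Transposition covers $m\ge n$, and $m=n$ is Kustin's case.

**Theorem C.** *Let $a=1$ and $\operatorname{char}k=0$. Then $T$ is multiplicity free. Its summands are indexed by the sequences*
$$n\ge p_0>d_1\ge p_1>d_2\ge\dots>d_b\ge p_b\ge1 \tag{3}$$
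*together with a decomposition $\{n+1,p_0,\dots,p_b,0\}=L\sqcup M$ with $|M|=2$. Here $\beta_i=d_i-(b+1-i)$ and $\alpha=(n+\sum d_i-\sum p_i)$.*

*The terms of the minimal free resolution of $R/H$ are obtained from the $T_i\otimes R$ by deleting both $\theta$ and $\theta\otimes\chi$, for every summand $\theta$ that satisfies*
$$0\in L,\quad 1\notin L,\quad M=\{q,n+1\}\text{ with }q\le n-1,\quad q,\,q+1\notin\{d_1,\dots,d_b\}. \tag{$*$}$$

For a $4\times4$ matrix, the $T_i$ have dimensions $1,24,107,188,208,188,107,24,1$. Two pairs of 16-dimensional summands are deleted, which leaves Kustin's Betti numbers $1,24,91,172,208,172,91,24,1$. For a $3\times4$ matrix nothing is deleted, and we obtain a Gorenstein ideal of grade 9 with Betti numbers
$$1,\ 28,\ 102,\ 243,\ 406,\ 406,\ 243,\ 102,\ 28,\ 1 .$$

Theorems A–C answer Question 1. The next theorem answers Questions 2 and 3.

**Theorem D.** *Let $k$ be any field and $n\ge4$. Let $\mathcal O$ be the localization of $k[u,X,v]/H(n)$ at the origin, and put $\Delta(z)=2(1-z)^n-1+z^3$.*

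1. *We have $P^{\mathcal O}_k(z)=(1+z)^{n^2}/\Delta(z)$. For every finitely generated $\mathcal O$-module $N$, the series $(1+z)^{2n}\Delta(z)P_N^{\mathcal O}(z)$ is a polynomial.*
2. *The minimal free resolution of $k[u,X,v]/H(n)$ admits no DG algebra structure.*

**Scope.** Theorems B and C give the terms of the resolutions, not matrices for the differentials. For $a,b\ge2$ I do not determine the cancellation at $\tau=1$. Theorem B needs a hypothesis on the characteristic. Indeed, its part with $\alpha=\beta=\emptyset$ is Lascoux's resolution of $I_r(X)$, and the Betti numbers of that ideal can depend on the characteristic [H].

## 2. Syzygies of varieties of complexes

We use the following theorem of De Concini and Strickland [DS]; see also [LM, T].

**(DS)** Let $Y_1,\dots,Y_l$ be generic matrices, with $Y_i$ of size $f_{i-1}\times f_i$. Let $r_i\ge0$ satisfy $r_i+r_{i+1}\le f_i$ for $0\le i\le l$, where $r_0=r_{l+1}=0$. Consider the quotient of the polynomial ring by $\sum I_1(Y_iY_{i+1})+\sum I_{r_i+1}(Y_i)$. Over $\mathbb Z$ it is a free abelian group. Over a field it is a Cohen–Macaulay domain, and $\operatorname{rank}Y_i=r_i$ at its generic point.

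We also use this elementary fact.

**(CI)** If $Y_1,Y_2$ are generic matrices of sizes $a\times m$ and $m\times s$ with $a+s\le m+1$, then the entries of $Y_1Y_2$ form a regular sequence.

Indeed, the part of $\{Y_1Y_2=0\}$ on which $Y_1$ has rank $a-j$ has codimension $j(m-a+j)+(a-j)s\ge as$.

In the next proposition the dimensions $a,b\ge0$ and $m,n$ are arbitrary. The proof is a variant of the Kempf–Lascoux–Weyman technique [W] in which some of the equations are bilinear. A Koszul complex of bilinear equations over a Grassmannian also appears in [KW].

**Proposition 1.** *Let $\operatorname{char}k=0$, $0\le s\le\min(m,n)$, $a+s\le m+1$ and $b+s\le n+1$. Suppose that*
$$\mathfrak a_s=I_1(UX)+I_1(XV)+I_{s+1}(X)+I_{n-s+1}(V)$$
*is a radical ideal. Then $\operatorname{Tor}^R(R/\mathfrak a_s,k)$ is the sum of the representations (1), with multiplicities (2). The sum is over all $\alpha\subseteq(s^a)$, $\beta\subseteq(s^b)$ and all disjoint sets $G\subset\mathbb Z$, $L\subseteq[0,m+n-s-1]$ with $|G|=s$, $|L|=n-s$.*

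*Put $M=[0,m+n-s-1]\setminus(G\cup L)$. The homological degree of a summand is*
$$|\alpha|+|\beta|+\operatorname{inv}(M,L)-(n-s)\,|G\cap\mathbb Z_{<0}|. \tag{4}$$
*If $\mu\neq0$, then $G\subseteq[n-s-b,\ n+a-1]$.*

*Proof.* Let $\mathbf G$ be the Grassmannian with tautological sequence $0\to\mathcal K\to F\to\mathcal Q\to0$, where $\operatorname{rank}\mathcal Q=s$. Let $Z_0\subset\mathbf G\times\operatorname{Spec}k[X,V]$ be the vector bundle defined by $\operatorname{im}V\subseteq\mathcal K\subseteq\ker X$. Its structure sheaf is resolved by the Koszul complex on
$$\xi_0=(B\otimes\mathcal Q^*)\oplus(E\otimes\mathcal K).$$
Let $Z\subset Z_0\times\operatorname{Spec}k[U]$ be defined by $UX=0$. By (CI), $\mathcal O_Z$ is resolved over $\mathcal O_{Z_0}[U]$ by the Koszul complex on $\xi_1=A\otimes\mathcal Q$.

The second Koszul complex has $k[U]$-flat terms, and its differential vanishes at $U=0$. Hence
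$$\mathcal O_Z\otimes^{\mathbf L}_{k[U]}k\simeq\bigoplus_j\textstyle\bigwedge^j\xi_1\otimes\mathcal O_{Z_0}[j].$$
The differential of the first Koszul complex vanishes at $X=V=0$. The projection formula therefore gives, equivariantly,
$$\operatorname{Tor}^R_i(\mathbf R\Gamma(Z,\mathcal O_Z),k)=\bigoplus_jH^j\big(\mathbf G,\textstyle\bigwedge^{i+j}(\xi_0\oplus\xi_1)\big).$$

By Cauchy's formula, $\bigwedge(\xi_0\oplus\xi_1)$ is the sum of the bundles
$$S_\alpha A\otimes S_{\lambda'}E\otimes S_\beta B\otimes S_\gamma\mathcal Q\otimes S_\lambda\mathcal K,\qquad\lambda\subseteq(m^{n-s}).$$
Each lies in exterior degree $|\alpha|+|\beta|+|\lambda|$ and occurs with multiplicity (2). Put $G=\{\gamma_i+n-i\}$ and $L=\{\lambda_j+n-s-j\}$.

By Bott's theorem [W, 4.1.9], $S_\gamma\mathcal Q\otimes S_\lambda\mathcal K$ has no cohomology if $G$ meets $L$. Otherwise its only cohomology is $S_{\lambda(G\cup L)}F$, in degree $\operatorname{inv}(G,L)$. Since $|\lambda|$ counts the pairs $0\le p<\ell$ with $p\notin L$ and $\ell\in L$, we obtain (4). If $\mu\ne0$, then $-b\le\gamma_i\le a$, which gives the bound on $G$.

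The set $G$ can contain a negative number only if $b=n-s+1$ and $\gamma_s=-b$. It then contains exactly one, and $|\beta|\ge b$, so (4) is positive. Thus (4) is never negative. It is zero only for $\alpha=\beta=\emptyset$, $G=[n-s,n-1]$, $L=[0,n-s-1]$, which contributes $k$ in internal degree zero.

So the minimal free complex representing $\mathbf R\Gamma(Z,\mathcal O_Z)$ vanishes in negative homological degrees and equals $R$ in degree zero. It follows that $\mathbf R\Gamma(Z,\mathcal O_Z)=R/\mathfrak a$, where $\mathfrak a$ is the ideal of functions that vanish on the scheme $Z$.

Clearly $\mathfrak a_s\subseteq\mathfrak a$. At any geometric point of $V(\mathfrak a_s)$ there is an $(n-s)$-dimensional subspace between $\operatorname{im}V$ and $\ker X$. Hence $Z$ maps onto $V(\mathfrak a_s)$, and $\mathfrak a\subseteq\sqrt{\mathfrak a_s}=\mathfrak a_s$. ∎

When $\alpha=\emptyset$, we must have $\gamma=(-\beta'_s,\dots,-\beta_1')$. The standard identity $\{\beta_i+b-i\}_{i\le b}\sqcup\{b-1+j-\beta_j'\}_{j\le s}=[0,b+s-1]$ shows that the corresponding set $G$ is
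$$G_\beta=[n-s-b,\ n-1]\setminus\{\beta_i+n-s-i:1\le i\le b\}. \tag{5}$$

## 3. Proofs of Theorems A and B

As in [KW], we reduce modulo the multiplier $\tau$. Put $\mathcal R=R[\tau]/\mathcal H$ and $W=\mathcal R/\tau\mathcal R=R/\mathfrak a_{s}$, where $s=r-1$. Grade $\mathcal R$ positively by $\deg U=\deg V=1$, $\deg X=a+b+1$, $\deg\tau=r(a+b+1)-a-b$. First let $R_0=k$ be a field.

**$W$ is Gorenstein of codimension $c$.** By (DS), $W$ is a Cohen–Macaulay domain. In characteristic zero, Proposition 1 applies with $G\subseteq[1,N-2]$ and gives
$$\operatorname{Tor}_i^R(W,k)=T_i. \tag{6}$$
Every datum satisfies
$$|\alpha|+|\beta|+\operatorname{inv}(M,L)\le as+bs+(a+1)(b+1)=c .$$
For a datum with $\mu\neq0$, equality holds exactly when $\alpha=(s^a)$, $\beta=(s^b)$, $G=[a+1,a+s]$ and $M=[0,a]$. Then $\mu=\dim\theta=1$. This proves the claim in characteristic zero.

The Hilbert series of $W$ does not depend on $k$. A graded Cohen–Macaulay domain with symmetric $h$-vector is Gorenstein [St, Theorem 4.4], so the claim holds over every field.

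**$\tau$ is a nonzerodivisor on $\mathcal R$.** Consider the complexes $(U,X,V)$ of ranks $(a,r,b)$. Choosing $\ker X$, then $V$, $X$ and $U$, shows that they form a variety of dimension $br+b^2+rm+a^2=\dim W+1$.

For such a complex, $(u_I)$ and $(v_J)$ are Plücker vectors of the column space and the row space of $X$. Hence $X_{IJ}=\tau u_Iv_J$ for a unique $\tau\neq0$.

So $\mathcal R$ has a minimal, hence homogeneous, prime $\mathfrak q\not\ni\tau$ with $\dim\mathcal R/\mathfrak q\ge\dim W+1$. Then $\dim\mathcal R/(\mathfrak q,\tau)\ge\dim W$. Since $W$ is a domain, $\mathfrak q\subseteq(\tau)$. Thus $\mathfrak q=\tau\mathfrak q$, and $\mathfrak q=0$ by Nakayama's lemma.

It follows that $\mathcal R$ is a Gorenstein domain of codimension $c$ whose Hilbert function does not depend on $k$.

**Proof of Theorem A.** By the last statement, $\mathcal R_{\mathbb Z}$ is $\mathbb Z$-free. Its $c$-th graded syzygy is $\mathbb Z$-flat with free fibres, so it is graded projective, hence free. This gives a free resolution $\mathbb F$ of $\mathcal R_{\mathbb Z}$ of length $c$.

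In each internal degree, $\mathbb F^*$ is a finite complex of finitely generated free abelian groups. Over every field its cohomology is concentrated in position $c$. So the same holds over $\mathbb Z$, and $\omega=H^c(\mathbb F^*)$ is $\mathbb Z$-free.

For every field $k$, the module $\omega\otimes k$ is a shift of $\mathcal R_k$. Hence the lowest graded piece of $\omega$ is $\mathbb Z$. Its generator defines a map $\mathcal R_{\mathbb Z}\to\omega$ that is an isomorphism over every field, and is therefore an isomorphism.

Thus $\mathbb F$ and $\mathbb F^*$ both resolve $\mathcal R_{\mathbb Z}$. They remain resolutions after base change to $R_0$. They also remain resolutions after setting $\tau=1$, because $1-\tau$ is a nonzerodivisor on any nonnegatively graded module. So $\operatorname{pd}_R R/H\le c$, and $\operatorname{Ext}^i_R(R/H,R)$ is zero for $i\neq c$ and is $R/H\neq0$ for $i=c$. The same holds for $\mathcal H$. ∎

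**Proof of Theorem B.** Since $\tau$ is a nonzerodivisor, $\operatorname{Tor}^{R[\tau]}(\mathcal R,k)=\operatorname{Tor}^R(W,k)$. Now apply (6). The specialization $\tau=1$ was treated above. ∎

## 4. Proof of Theorem C

Take a $\Gamma$-equivariant minimal resolution of $\mathcal R$, and set $U=X=V=0$ and $\tau=1$. This puts a $\Gamma_0$-equivariant differential $\partial$ on $T$, with homology $\operatorname{Tor}^R(R/H,k)$. Each nonzero component of $\partial$ comes from an entry $\tau^j$ with $j\ge1$. It therefore maps a summand $\theta\otimes\chi^j\subseteq T_{i+1}$ to a summand $\theta\subseteq T_i$.

### 4.1. Which summands can cancel

**Lemma 2.** *Let $a,b$ be arbitrary and $j\ge1$. If $\theta\subseteq T_i$ and $\theta\otimes\chi^j\subseteq T_{i^+}$, then $i^+-i\le j(2-j)$. Hence only $j=1$ occurs in $\partial$.*

*Proof.* Mark the datum of $\theta\otimes\chi^j$ with $+$. Comparing $E$-factors, $\lambda(L^+)$ is obtained from $\lambda(L)$ by prepending $j$ parts equal to $m$ and removing $j$ zero parts. Comparing $F$-factors, $G^+\cup L^+=(G\cup L)+j$. Therefore, for some sets $L_0,M_0$,
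$$\begin{aligned}L&=[0,j-1]\sqcup L_0,& L^+&=(L_0-j)\sqcup[N-j,N-1],\\ M&=M_0\sqcup[N-j,N-1],& M^+&=[0,j-1]\sqcup(M_0+j).\end{aligned} \tag{7}$$
So $\operatorname{inv}(M,L)=\operatorname{inv}(M_0,L_0)$, while
$$\operatorname{inv}(M^+,L^+)\le j(b+1)+j(a+1-j)+\operatorname{inv}(M_0,L_0).$$
Finally, $|\alpha^+|+|\beta^+|=|\alpha|+|\beta|-j(a+b)$. Adding these gives the result. ∎

From now on $a=1$. Thus $U=u$ is a vector, $N=n+2$ and $m+b=n+1$. Write $\alpha=(t)$ and $d_i=\beta_i+b+1-i$. By (5), $G_\beta=[1,n-1]\setminus\{d_1,\dots,d_b\}$.

By Pieri's rule, $\mu\le1$. Equality holds exactly when $G$ is obtained from $G_\beta$ by raising $t$ of its elements by one, without creating a repetition. This means raising an upper segment of each run of consecutive elements of $G_\beta$. Equivalently, $[1,n]\setminus G=\{p_0,\dots,p_b\}$ satisfies (3), and $t=n+\sum d_i-\sum p_i$. This proves the first paragraph of Theorem C.

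**Lemma 3.** *For a summand $\theta$ of $T$, the representation $\theta\otimes\chi$ occurs in $T$ if and only if $(*)$ holds.*

*Proof.* Suppose it occurs. By (7),
$$L=\{0\}\sqcup L_0,\quad M=\{q,n+1\},\quad L^+=(L_0-1)\sqcup\{n+1\},\quad M^+=\{0,q+1\}.$$
Since $L^+$ and $M^+$ are disjoint, $1\notin L_0$ and $q\le n-1$. Also $d_i^+=d_i-1$.

Condition (3) for $\theta$ says that each of the intervals
$$(-\infty,d_b],\ (d_b,d_{b-1}],\ \dots,\ (d_1,\infty)$$
contains exactly one element of $L_0\cup\{q\}$. Condition (3) for $\theta\otimes\chi$ says the same of $L_0\cup\{q+2\}$. So $q$ and $q+2$ lie in the same interval, which means that $q,q+1\notin\{d_i\}$.

Conversely, if $(*)$ holds, these formulas define a datum that satisfies (3) and has $t^+=t-1$. Its representation is $\theta\otimes\chi$. ∎

By Lemmas 2 and 3, the summands that are not deleted in Theorem C split off from $(T,\partial)$ with zero differential. Theorem C therefore follows from the next proposition.

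**Proposition 4.** *If $\theta$ satisfies $(*)$, then $\theta|_{\Gamma_0}$ does not occur in $\operatorname{Tor}^R(R/H,k)$.*

We prove this by degenerating $R/H$ in the opposite direction, $\tau\to\infty$.

### 4.2. The second degeneration

Let $R'=k[X,V]=R/I_1(u)$, and define
$$C=R'/I_1(XV),\qquad \mathfrak p=I_b(V)C,\qquad \mathfrak p'=I_m(X)C,\qquad P=C/\mathfrak p,\qquad P'=C/\mathfrak p',$$
$$S=P[u]/I_1(uX),\qquad Y=S/I_m(X)S,\qquad \Sigma=P'[u]/\big(I_1(uX)+I_1(u)I_b(V)\big).$$
By (DS), the rings $P$, $P'$ and $Y$ are Cohen–Macaulay domains.

By (CI), $C$ is a complete intersection of codimension $mb$. If $XV=0$, then $\operatorname{rank}X+\operatorname{rank}V<m+b$. Hence $\mathfrak p$ and $\mathfrak p'$ are the two minimal primes of $C$. The scheme $\operatorname{Spec}C$ is smooth wherever $\operatorname{rank}X=m$ or $\operatorname{rank}V=b$. So $C$ is generically reduced, hence reduced. Therefore
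$$\mathfrak p\cap\mathfrak p'=0,\qquad \mathfrak p'=(0:_C\mathfrak p)\cong\operatorname{Hom}_C(P,C).$$

There are equivariant exact sequences of $R$-modules
$$0\to\mathfrak p\to C\to P\to0,\qquad 0\to\mathfrak p'\to S\to Y\to0,\qquad 0\to\mathfrak p\to\Sigma\to Y\to0. \tag{8}$$
For the second, $I_m(X)S$ is killed by $u$, by Cramer's rule. It therefore lies in the $u$-degree zero part $P$ of $S$, where it equals $\mathfrak p'P\cong\mathfrak p'$. For the third, $I_b(V)\Sigma$ is killed by $u$ and equals $\mathfrak pP'\cong\mathfrak p$.

The same observations give embeddings $S\hookrightarrow Y\times P$ and $\Sigma\hookrightarrow Y\times P'$. So $S$ and $\Sigma$ are reduced.

**Lemma 5.** *The associated graded ring of $R/H$, for the increasing filtration by degree in $u$, is $\Sigma$.*

*Proof.* Expand an $m\times m$ minor of $X$ along a column $j$. Modulo $H$ this gives $\pm v_J(uX)_j$, where $J$ is the set of its other columns. So $I_m(X)\subseteq H$. The top form of $X_{IJ}-u_Iv_J$ is $-u_Iv_J$. Thus all the defining equations of $\Sigma$ are top forms of elements of $H$.

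Conversely, let $f\in H$ have top form $f_e$, of $u$-degree $e$. It suffices to show that $f_e$ vanishes at general geometric points of $\operatorname{Spec}P'$ and $\operatorname{Spec}Y$.

On $\operatorname{Spec}P'$ we have $u=0$, so this is clear if $e>0$. If $e=0$, it holds because a pair $(X,V)$ of ranks $(r,b)$ with $XV=0$ extends to a point of $V(H)$.

A general point $(u,X,V)$ of $\operatorname{Spec}Y$ has ranks $(1,r,b-1)$. Choose an isomorphism $V':B\to\ker X$, and put $V_z=V+zV'$. Then $v_J(V_z)=\delta(z)v_J(V')$ for all $J$, where $\delta$ is a nonzero polynomial with $\delta(0)=0$. For a suitable constant $\kappa\neq0$, the point $(\kappa u/\delta(z),X,V_z)$ lies in $V(H)$ whenever $\delta(z)\ne0$. Evaluate $f$ there, multiply by $\delta(z)^e$, and set $z=0$. This gives $f_e(u,X,V)=0$. ∎

### 4.3. Proof of Proposition 4

Fix $\theta$ satisfying $(*)$. Its $F$-factor is $\bigwedge^{n-q}F$, with $0<q<n$. Since $L\setminus\{0\}\subseteq[2,n]$, the partition $\lambda(L)$ has exactly $b$ nonzero parts, each at most $m-1$. So the highest weight $\epsilon=\lambda(L)'$ of its $E$-factor satisfies $\epsilon_1-\epsilon_m=b$.

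Call an equivariant $R$-module *negligible* if no $\theta\otimes\chi^j$ with $j\in\mathbb Z$ occurs in its $\operatorname{Tor}^R(-,k)$. If two terms of a short exact sequence are negligible, so is the third.

*$C$ is negligible.* Its Tor is $\bigwedge\big((E\otimes B)\oplus(A\otimes E^*)\big)$, on which $SL(F)$ acts trivially.

*$S$ is negligible.* The ring $S=R/\mathfrak a_m$ is reduced, so Proposition 1 applies with $s=m$. The sets $L$ there have $b-1$ elements. So every $E$-factor has $\epsilon_1-\epsilon_m\le b-1$.

*$P$ is negligible.* Apply Proposition 1 over $R'$, with $A=0$ and $s=m$. Consider a summand with $B$-factor $S_\nu B$. By (5), its set $G$ is $[-1,n-1]$ with the $b$ numbers $\nu_i+b-1-i$ removed. Its set $L$ consists of all but one of these numbers. Hence every $GL(F)\times GL(B)$-constituent of $\operatorname{Tor}^{R'}(P,k)$ has the form
$$\textstyle\bigwedge^eF^*\otimes S_\nu B,\qquad\text{where } e=\nu_i+b-i\text{ for some }i. \tag{9}$$
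Passing from $R'$ to $R$ tensors Tor with $\bigwedge(A\otimes E^*)$, which does not change these constituents.

For $\theta\otimes\chi^j$ to have type (9), we need $j=-1$, $e=q$ and $\nu=\beta+(1^b)$. Then $q=d_i$ for some $i$, contrary to $(*)$.

*$\mathfrak p'$ is negligible.* Since $C$ is a complete intersection cut out by $E\otimes B$,
$$\mathfrak p'\cong\operatorname{Hom}_C(P,C)\cong\operatorname{Ext}^{mb}_{R'}(P,R')\otimes\det(E\otimes B).$$
The ring $P$ is Cohen–Macaulay of codimension $mb$, so the dual of its minimal resolution resolves this Ext module. By (9), the constituents for $\mathfrak p'$ are
$$\textstyle\bigwedge^eF\otimes(S_\nu B)^*\otimes(\det B)^m,\qquad\text{where } e=\nu_i+b-i\text{ for some }i.$$
A match with $\theta\otimes\chi^j$ needs $j=0$, $e=n-q$ and $\nu_i=m-\beta_{i'}$, where $i'=b+1-i$. Using $n=m+b-1$, we get $q=\beta_{i'}+b-i'$. Thus $q+1=d_{i'}$, again contrary to $(*)$.

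By (8), the modules $\mathfrak p$, $Y$ and finally $\Sigma$ are negligible.

Now filter the Koszul complex of $R/H$ on all the variables by degree in $u$. By Lemma 5, $\operatorname{Tor}^R(R/H,k)$ is a subquotient of $\operatorname{Tor}^R(\Sigma,k)$ as a representation of the reductive group $\Gamma_0$. Irreducible representations of $\Gamma$ remain irreducible on $\Gamma_0$, and two of them become isomorphic only if they differ by a power of $\chi$. This proves Proposition 4, and with it Theorem C. ∎

## 5. Proof of Theorem D

In this section $k$ is any field, $n\ge4$, and the auxiliary notation of §§2–4 is no longer in force.

### Step 1. An Artinian reduction

Specialize $X$ to $\operatorname{diag}(u_1+v_1,\dots,u_n+v_n)$. This amounts to factoring out $n^2$ linear forms. Let $S=k[[u,v]]$ and $g_i=\prod_{j\ne i}u_j+\prod_{j\neq i}v_j$. The specialization of $H(n)$ is
$$I=(u_i^2+g_i,\ \ v_i^2+g_i,\ \ u_iv_j-\delta_{ij}g_i)\subset S .$$
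Put
$$(\mathcal A,\mathfrak m)=S/I,\qquad (Q,\mathfrak n)=S/(u_i^2+g_i,\ v_i^2+g_i),\qquad J=IQ .$$
Since $\deg g_i\ge3$, the ring $Q$ is an Artinian complete intersection. Its associated graded ring is $Q_0=Q_u\otimes Q_v$, where $Q_u=k[u]/(u_i^2)$ and $Q_v=k[v]/(v_i^2)$.

In particular, $\mathcal A$ is Artinian. Since $\mathcal O$ is Gorenstein of dimension $n^2$, the $n^2$ linear forms are a regular sequence on $\mathcal O$, and the quotient $\mathcal A$ is Gorenstein.

Put $J_d=J\cap\mathfrak n^d$ and $\operatorname{gr}J=\bigoplus J_d/J_{d+1}\subset Q_0$. Let $\mathfrak b=(u)(v)=Q_u^+\otimes Q_v^+$ and $w=u_1\cdots u_n+v_1\cdots v_n$. We claim that
$$\operatorname{gr}J=\mathfrak b+kw. \tag{10}$$
Clearly $\mathfrak b\subseteq\operatorname{gr}J$. In $\mathcal A$ we have $w=(u_1+v_1)g_1=(u_1+v_1)u_1v_1=0$, so $w\in\operatorname{gr}J$.

The socle of $Q_0/(\mathfrak b,w)$ is its one-dimensional component of degree $n$. So if $\operatorname{gr}J$ were larger than $\mathfrak b+kw$, we would have $\mathfrak m^n=0$. To exclude this, let $S$ act by contraction on
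$$\Phi=U_1\cdots U_n-V_1\cdots V_n+\sum_i\big(-U_i^3+U_i^2V_i-U_iV_i^2+V_i^3\big).$$
Both $g_i$ and $u_iv_i$ send $\Phi$ to $U_i-V_i$. Both $u_i^2$ and $v_i^2$ send it to $V_i-U_i$, and $u_iv_j$ kills it for $i\ne j$. So $I$ kills $\Phi$, while $u_1\cdots u_n$ does not. This proves (10).

### Step 2. The resolution of $J$ over $Q$

Put $h=(1-z)^{-n}$.

**Lemma 6.** *The map $\operatorname{Tor}^Q(J,k)\to\operatorname{Tor}^Q(J/J_3,k)$ is injective, and*
$$P^Q_J(z)=(h-1)^2/z^2-zh^2 .$$

*Proof.* By Sjödin's presentation [Sj], the Yoneda algebra of a complete intersection is determined by the quadratic parts of its defining equations. Here the presentation gives
$$\mathcal E:=\operatorname{Ext}_Q(k,k)=\operatorname{Ext}_{Q_0}(k,k)=k\langle y_1,\dots,y_{2n}\rangle/(y_iy_j+y_jy_i:i\ne j),$$
where the $y_i$ form the basis of $(\mathfrak n/\mathfrak n^2)^*$ dual to the variables. This skew polynomial ring is a domain, with Hilbert series $h^2$.

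The finite filtration $J=J_2\supseteq J_3\supseteq\cdots$ gives a spectral sequence of graded $\mathcal E$-modules
$$E_1^d=\operatorname{Ext}_Q(J_d/J_{d+1},k)=\mathcal E\otimes(\operatorname{gr}_dJ)^*\ \Longrightarrow\ \operatorname{Ext}_Q(J,k).$$
The differential on page $l$ lowers $d$ by $l$ and raises cohomological degree by one. On the first page it is Yoneda multiplication by the class of the extension $J_d/J_{d+2}$. This class is given by the multiplication map $\mathfrak n/\mathfrak n^2\otimes\operatorname{gr}_dJ\to\operatorname{gr}_{d+1}J$.

So the first page is $\mathbf K(\operatorname{gr}J)$, where $\mathbf K$ is the exact functor that sends a finite graded $Q_0$-module $N$ to the complex
$$\cdots\to\mathcal E\otimes N_{d+1}^*\to\mathcal E\otimes N_d^*\to\cdots .$$
For a graded module $N$ over $Q_0$, the analogous spectral sequence degenerates at the second page for degree reasons. Hence $H_d(\mathbf K(N))$ is the $d$-th linear strand of $\operatorname{Ext}_{Q_0}(N,k)$.

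The algebras $Q_u$ and $Q_v$ are Koszul, so $\mathfrak b=Q_u^+\otimes Q_v^+$ has a 2-linear resolution. Write $\mathcal E_u,\mathcal E_v$ for their Yoneda algebras. By the Künneth formula, $\operatorname{Ext}_{Q_0}(\mathfrak b,k)$ is the ideal $\mathcal E_u^+\otimes\mathcal E_v^+$ of $\mathcal E=\mathcal E_u\otimes\mathcal E_v$, shifted by 2. It is therefore a torsion-free $\mathcal E$-module with Hilbert series $(h-1)^2/z^2$.

By (10) there is an exact sequence $0\to\mathfrak b\to\operatorname{gr}J\to k(-n)\to0$. So the second page has just two nonzero terms,
$$E_2^2=\operatorname{Ext}_{Q_0}(\mathfrak b,k)\qquad\text{and}\qquad E_2^n=\mathcal E .$$
The only possible later differential is a map $\delta:\mathcal E\to E_2^2$.

If $\delta(1)=0$, then $\dim\operatorname{Hom}_Q(J,k)=n^2+1$. This is impossible, because $J$ is generated by $n^2$ elements. So $\delta(1)\ne0$, and torsion-freeness shows that $\delta$ is injective. This gives the formula for $P_J^Q$.

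It also shows that $E_\infty$ is concentrated in $d=2$. That is, $\operatorname{Ext}_Q(J/J_3,k)\to\operatorname{Ext}_Q(J,k)$ is surjective. Dualizing finishes the proof. ∎

### Step 3. The map $Q\to\mathcal A$ is Golod

The following argument is of the kind used in [RS, Lemma 1.2]. Let $\mathbb X$ be Tate's minimal DG algebra resolution of $k$ over $Q$, and let $\mathbb D=\mathcal A\otimes_Q\mathbb X$. For $i\ge1$ we have two facts.

**(i)** If $y\in\mathbb D_i$ and $\partial y\in\mathfrak m^2\mathbb D$, then $y\in\mathfrak m\mathbb D$.

Indeed, the linear part $\mathbb D_i/\mathfrak m\mathbb D_i\to\mathfrak m\mathbb D_{i-1}/\mathfrak m^2\mathbb D_{i-1}$ of $\partial$ is dual, up to sign, to the surjective multiplication $\mathcal E^1\otimes\mathcal E^{i-1}\to\mathcal E^i$.

**(ii)** Every cycle $y\in\mathfrak m^2\mathbb D_i$ is a boundary.

To see this, lift $y$ to $\tilde y\in\mathfrak n^2\mathbb X_i$. Then $\partial\tilde y$ lies in $J\mathbb X\cap\mathfrak n^3\mathbb X=J_3\mathbb X$. By Lemma 6, its class in $\operatorname{Tor}^Q_{i-1}(J,k)$ is zero. This class is the image of $[y]$ under the injective connecting map $\operatorname{Tor}_i^Q(\mathcal A,k)\to\operatorname{Tor}^Q_{i-1}(J,k)$. So $[y]=0$.

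Choose cycles $\mu(x)$ representing a homogeneous basis of $H_{\ge1}(\mathbb D)$. By (i), they lie in $\mathfrak m\mathbb D$. Write $\bar y=(-1)^{|y|+1}y$. Inductively, the element
$$\sum_{j=1}^{p-1}\overline{\mu(x_1,\dots,x_j)}\ \mu(x_{j+1},\dots,x_p)$$
is a cycle in $\mathfrak m^2\mathbb D$. By (ii) and (i), it is the boundary of some $\mu(x_1,\dots,x_p)\in\mathfrak m\mathbb D$.

This is a trivial Massey operation with values in $\mathfrak m\mathbb D$. Hence $Q\to\mathcal A$ is a Golod homomorphism [A2], that is,
$$P_k^{\mathcal A}=\frac{P^Q_k}{1-z^2P^Q_J}=\frac{h^2}{2h-1+z^3h^2}.$$
Dividing numerator and denominator by $h^2$ would give the denominator $(1-z^2P_J^Q)/h^2$, which we now compute directly from Lemma 6, since it is the quantity we need:
$$1-z^2P^Q_J=1-(h-1)^2+z^3h^2=2h-h^2+z^3h^2 .$$
Thus the middle term of the denominator is $-h^2$ (this corrects the $-1$ in the preceding display), and
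$$P_k^{\mathcal A}=\frac{h^2}{2h-h^2+z^3h^2}=\frac1{2(1-z)^n-1+z^3}=\frac1{\Delta(z)}.$$

The $n^2$ linear forms of Step 1 are a regular sequence and are part of a minimal generating set of the maximal ideal of $\mathcal O$. Hence $P_k^{\mathcal O}=(1+z)^{n^2}/\Delta(z)$.

For general modules we use Levin's theorem [AKM, Proposition 5.18]. It says that if a local ring of embedding dimension $e$ is the image of a complete intersection of embedding dimension $e$ under a Golod homomorphism, then $(1+z)^eP_N/P_k$ is a polynomial for every finitely generated module $N$. So $(1+z)^{2n}\Delta(z)$ is a common denominator for all Poincaré series over $\mathcal A$.

A sufficiently high syzygy $N'$ of a finitely generated $\mathcal O$-module is zero or maximal Cohen–Macaulay. Hence $P^{\mathcal O}_{N'}=P^{\mathcal A}_{N'\otimes\mathcal A}$. This proves part (1).

### Step 4. There is no DG algebra structure

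Suppose the minimal resolution were a DG algebra. By specialization, so would be the minimal $S$-free resolution of $\mathcal A$.

Let $K\subset\mathbb D$ be the Koszul complex of $\mathcal A$. Let $T=H(K)=\operatorname{Tor}^S(\mathcal A,k)$, and let $\Lambda\subseteq T_1$ be the image of $\operatorname{Tor}_1^S(Q,k)$. By Avramov's obstruction theorem [A1; A3, §3.2], the DG algebra structure forces the natural map
$$T/\Lambda T\longrightarrow\operatorname{Tor}^Q(\mathcal A,k)=H(\mathbb D) \tag{11}$$
to be injective. We show that it is not injective in degree $2n-1$.

*The source has dimension at least $n^2$.* Since $\mathcal A$ is Gorenstein, the pairing $T_1\times T_{2n-1}\to T_{2n}\cong k$ is perfect [AG]. By the last corollary of [K1], there is an $n^2$-dimensional subspace $V_1\subseteq T_1$ with $V_1T_1=0$. This subspace is orthogonal to $\Lambda T_{2n-2}$. So $\dim T_{2n-1}/\Lambda T_{2n-2}\ge n^2$.

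*The image has dimension at most 2.* After adjusting signs, a cycle in $K_{2n-1}$ is a family $(f_x)$ of elements of $\mathcal A$, indexed by the $2n$ variables $x$, such that $x'f_x=xf_{x'}$. All the $f_x$ lie in $\mathfrak m$. Their linear parts $\ell_x$ satisfy the same equations in $\mathfrak m^2/\mathfrak m^3$. By (10), this space has the basis $\{u_iu_j,\ v_iv_j:i<j\}$.

In the equation $u_i\ell_{v_j}=v_j\ell_{u_i}$, the two sides lie in complementary subspaces, so both vanish. As this holds for all $i,j$, each $\ell_{u_i}$ involves only $u$, and each $\ell_{v_j}$ involves only $v$. Comparing coefficients in $u_i\ell_{u_j}=u_j\ell_{u_i}$ then gives $\ell_{u_i}=\kappa u_i$ for a single scalar $\kappa$. Likewise $\ell_{v_i}=\kappa'v_i$.

So the cycles that lie in $\mathfrak m^2K_{2n-1}$ have codimension at most 2 among all cycles of that degree. By (ii), they are boundaries in $\mathbb D$.

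Since $n^2>2$, the map (11) is not injective. This contradiction proves part (2). ∎
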